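\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{definition}{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Adv}{\mathsf{Adv}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}

\title{Tight Time--Space Tradeoffs\\ for Two-Block Sponge Collisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider attackers who receive $S$ bits of advice about a random permutation and then make $T$ queries in search of a short collision in the sponge hash function, with rate $r$ and capacity $c$. Freitag, Ghoshal, and Komargodski~\cite{FGK22} conjectured that for messages of $B\ge 2$ blocks the optimal advantage is $\widetilde\Theta(STB/2^c+T^2/2^{\min\{c,r\}})$. They proved this for $B=2$ when $ST^3\le 2^c$. Their bound is trivial once $ST^2\ge 2^c$, and Akshima, Duan, Guo, and Liu~\cite{ADGL23} showed that the multi-instance technique cannot improve it. We prove the conjecture for $B=2$ and all values of the parameters. For $S=T$ and $r\ge c$, this raises the provable security level from $c/3$ bits to the optimal $c/2$ bits, up to logarithmic terms. The proof exposes the permutation in stages, and at each stage uses a likelihood ratio test to confine the inner states that the attacker can recognize. We also show that the case $B=3$ would imply a polynomial improvement in lower bounds for systematic data structures.
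\end{abstract}

\section{Introduction}

The \emph{sponge construction}~\cite{BDPV07}, which underlies SHA-3, builds a hash function from a public permutation $F$. A state has an outer part, which takes $R=2^r$ values, and an inner part, which takes $C=2^c$ values. Each message block is added to the outer part, and then $F$ is applied. Since $F$ never changes, an attacker can study it long before being asked for a collision. This is modeled by letting the attacker keep $S$ arbitrary bits about a random $F$. It then receives a random initial inner state, called the \emph{salt}, and makes $T$ queries to $F$ and $F^{-1}$.

Coretti, Dodis, and Guo~\cite{CDG18} showed that the optimal advantage in this model is $\widetilde\Theta(ST^2/C+T^2/R)$. Their attack produces messages of about $T$ blocks, far longer than applications accept. For messages of at most $B\ge2$ blocks, Freitag, Ghoshal, and Komargodski~\cite{FGK22} gave an attack whose advantage is, up to logarithmic factors,
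\begin{equation}\label{eq:conj}
\frac{STB}{C}+\frac{T^2}{\min\{C,R\}}.
\end{equation}
Their \emph{sponge STB conjecture} asserts that no attack does better. For $B=2$ they proved the upper bound
\begin{equation}\label{eq:old}
\widetilde O\left(\frac{ST}{C}+\frac{T^2}{\min\{C,R\}}+\frac{S^2T^4}{C^2}\right).
\end{equation}
This matches~\eqref{eq:conj} when $ST^3\le C$. However, it becomes trivial at $ST^2=C$, which is exactly where long collisions become easy. Akshima, Duan, Guo, and Liu~\cite{ADGL23} later showed that the last term of~\eqref{eq:old} is unavoidable for the multi-instance technique, the main tool in the area. These works leave a basic question unanswered:

\begin{center}
\emph{Do short sponge collisions remain hard to find when $ST^2$ exceeds $C$?}
\end{center}

Our main result answers this question for two blocks, by removing the last term of~\eqref{eq:old}.

\begin{theorem}[Two blocks, informal]
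The sponge STB conjecture holds for $B=2$ and all $S$, $T$, $R$, and $C$.
\end{theorem}

We do not prove the conjecture for $B\ge3$. Our second result identifies an obstacle there that applies to every proof technique.

\begin{theorem}[Three blocks, informal]
If the sponge STB conjecture holds for $B=3$, then an explicit data structure problem on $O(n)$ words, with fewer than $n$ possible queries, needs $n^{3/4-o(1)}$ bits of redundancy to be solved with $\sqrt n$ probes.
\end{theorem}

The next two subsections give the precise statements.

\subsection{The optimal bound for two blocks}

Let $N:=RC$ and $L:=\log_2N$. A \emph{state} is a pair $(o,y)\in\{0,1\}^r\times[C]$, with outer part $o$ and inner part $y$. Let $F$ be a uniformly random permutation of the states. For a salt $a\in[C]$ and a message $(m_1,\dots,m_b)$ of $b\ge1$ blocks in $\{0,1\}^r$, put
\[
(o_0,y_0):=(0,a),\qquad (o_i,y_i):=F(o_{i-1}\oplus m_i,\,y_{i-1}),\qquad \Sp_F(a;m_1,\dots,m_b):=o_b .
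\]

\begin{definition}[Preprocessing attacks]\label{def:attack}
An \emph{$(S,T)$-attacker} has two computationally unbounded stages.
\begin{enumerate}
\item \emph{(Preprocessing.)} The first stage reads all of $F$ and outputs advice $\sigma\in\{0,1\}^S$.
\item \emph{(Online.)} The second stage receives $\sigma$ and an independent uniform salt $a$. It makes at most $T$ adaptive queries to $F$ and $F^{-1}$, and outputs two messages.
\end{enumerate}
We write $\Adv_B(S,T)$ for the largest probability with which an $(S,T)$-attacker outputs two distinct messages, each of at most $B$ blocks, on which $\Sp_F(a;\cdot)$ takes the same value.
\end{definition}

For $B=2$, three simple attacks account for~\eqref{eq:conj}. Each one tries about $T$ first blocks. Two of the resulting states may have the same outer part, which gives the term $T^2/R$. Two may have the same inner part, so that second blocks can make them equal, which gives $T^2/C$. Finally, the advice can store a one-block collision for about $S/L$ inner states, and reaching one of these gives $ST/(LC)$. We show that these attacks are optimal up to a power of $L$, which we have not tried to minimize.

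\begin{theorem}[Two blocks, formal]\label{thm:main}
For all positive integers $r,c,S,T$,
\[
\Adv_2(S,T)=O\left(L^{10}\cdot\frac{ST+T^2}{C}+\frac{T^2}{R}\right).
\]
\end{theorem}

For example, take $R=C$ and $S=T=C^{1/3}$. Then~\eqref{eq:old} says nothing, whereas Theorem~\ref{thm:main} gives $\widetilde O(C^{-1/3})$.

\subsection{A barrier at three blocks}

A \emph{systematic data structure} stores its input verbatim, together with $S$ further bits called the \emph{redundancy}. It answers a query by reading the redundancy for free and adaptively probing at most $t$ input words.

\begin{definition}[List matching]\label{def:list}
Let $D$ be a power of two and $n:=D^4$. The input consists of lists $A_1,\dots,A_{D^3}$ of $D$ words each and a list $Z$ of $n$ words, where words are elements of $[D^5]$. The answer to a query $y\in[D^3]$ is the first pair $(j,l)$ with $A_y[j]=Z[l]$, or the statement that there is no such pair.
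\end{definition}

\begin{theorem}[Three blocks, formal]\label{thm:barrier}
Suppose that $\Adv_3(S,T)=\widetilde O((ST+T^2)/C)$ whenever $R=C$. Then every systematic data structure for list matching with $t=\sqrt n$ probes has redundancy $S\ge n^{3/4}/(\log n)^{O(1)}$.
\end{theorem}

The conclusion has $St\ge n^{5/4-o(1)}$. For explicit problems with polynomially many queries and short answers, we know of no lower bound with $St\ge n^{1+\Omega(1)}$. See~\cite{GM07,CK19,DKKS21} for this barrier.

\subsection{Related work}

\paragraph{Short collisions.}
The STB conjecture was first posed for Merkle--Damg\aa rd hashing by Akshima, Cash, Drucker, and Wee~\cite{ACDW20}, who proved it for two blocks. Ghoshal and Komargodski~\cite{GK22} handled every constant $B$. Akshima, Guo, and Liu~\cite{AGL22} handled every $B$ when $ST^2$ is at most the number of hash values. Sponges behave differently because inverse queries produce many inputs with the same output. For one block this gives attacks that beat~\eqref{eq:conj}, through function inversion~\cite{FGK22}. The works closest to ours are~\cite{FGK22,ADGL23}.

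\paragraph{Presampling and multi-instance games.}
Presampling~\cite{Unr07,CDGS18} replaces the advice by a known table of about $ST$ values of the oracle. The multi-instance method~\cite{IK10,ACDW20,CGLQ20,AGL22} fixes the advice and bounds the probability of succeeding on about $S$ salts at once. We use the latter reduction, and our treatment of new queries in Lemma~\ref{lem:upper} is of the same kind as in~\cite{AGL22,ADGL23}. The difference is that we do not give an execution the table built by the earlier executions. This is why the limitation proved in~\cite{ADGL23} does not apply.

\paragraph{Many targets.}
Our central step bounds an attacker's ability to recognize one of many random values, which is the setting of time--memory--data tradeoffs~\cite{BS00}. It relies on there being exponentially many possible lists of values. Chakraborty, Kamma, and Larsen~\cite{CKL18} exploited exponentially many queries in their data structure lower bounds, by a different argument.

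\paragraph{Other tools.}
Revealing all but a small part of the oracle is a standard step in lower bounds for inversion~\cite{DTT10}. Bounding a sum of Hellinger distances by the length of a transcript comes from the analysis of set disjointness by Bar-Yossef, Jayram, Kumar, and Sivakumar~\cite{BJKS04}. Using a small sample to enclose an unknown set in a known one, and then iterating, is the idea behind the container method~\cite{KW82,BMS15,ST15}.

\subsection{Open problems}

\paragraph{Longer messages.}
Theorem~\ref{thm:barrier} leaves room for weaker bounds. Are three-block collisions hard to find when $R=C$ and $S=T=C^{1/3+\eta}$, for some $\eta>0$?

\paragraph{Concrete security.}
The factor $L^{10}$ is too large for deployed parameters. Can it be removed?

\paragraph{Quantum queries.}
Our proof examines the set of values that an execution has queried. What is the optimal two-block tradeoff for attackers who query in superposition?

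\subsection{Notation}

An \emph{edge} of $F$ is a pair $(x,F(x))$, with \emph{tail} $x$ and \emph{head} $F(x)$. A forward query specifies a tail, an inverse query specifies a head, and in both cases we say that the edge is queried. The \emph{row} of an edge is the inner part of its tail. Its \emph{column} is the outer part of its head. Thus the first edge used by a message lies in the row of the salt, and the hash value is the column of the last edge. Implicit constants are absolute, and a tilde hides powers of $L$. Entropy and divergence use natural logarithms.

\subsection{Outline}

Section~\ref{sec:ideas} explains both arguments informally. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}, and Theorem~\ref{thm:barrier} in Section~\ref{sec:barrier}.

\section{Proof ideas}\label{sec:ideas}

\subsection{Two blocks}

By trying first blocks, the attacker obtains up to $T$ inner states, which we call \emph{targets}. We first show that these may be treated as independent of $F$. Apart from some easy cases, the attacker must then find two edges that lie in target rows and share a column. A standard argument shows that both edges may be assumed to belong to a table $P$ of about $ST$ edges, namely those queried by about $S$ earlier executions.

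The difficulty is that $P$ may consist of inverse queries in a single column. Then two targets fall in rows of $P$ with probability about $(ST^2/C)^2$, which is the last term of~\eqref{eq:old}. When $ST^2\gg C$, the table almost always contains a collision for the given salt. We must show that an execution cannot \emph{find} it.

Suppose that $P$ has many more than $(S+T)/\rho$ edges, lying in crowded columns, each of which is found with probability $\rho$ when its row is a target. Call them the useful edges. We keep hidden a part of $F$ that contains many more than $S+T$ useful edges, but receives far fewer than $\rho T$ queries per execution. We reveal the rest and make two observations.

The first is that the hidden edges queried by an execution carry little information about its $T$ targets. So only a few rows can noticeably change the distribution of these edges by being a target. The row of a useful edge is one of them. Moreover, a likelihood ratio test on a few sample executions identifies all such rows, and the test needs only the edges revealed so far and those in the samples. We can therefore reveal half of the hidden edges while losing almost no useful ones.

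The second is that this halving is chosen without knowing how the hidden heads are matched to the hidden tails. An inverse query therefore lands in the retained half with probability about $1/2$, and forward queries rarely reach the hidden part at all. So the number of hidden queries per execution is halved too, and the first step can be repeated.

After $O(\log T)$ stages, almost all the useful edges that we kept are still hidden. But the second observation also applies to the algorithm that built $P$, and it shows that only $\widetilde O(S+T)$ edges of $P$ are still hidden. This is a contradiction.

\subsection{Three blocks}

With a third block, the attacker can first reach a fixed small set of inner states and only then look for an edge into a crowded column. It now faces polynomially many lists of targets, all known during preprocessing. Answering them is an ordinary data structure problem, so a good data structure gives an attack.

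\section{Proof of the two-block bound}\label{sec:main}

We use lazy sampling throughout. Given the edges revealed by an adaptive procedure, the rest of $F$ is a uniform bijection between the unused tails and the unused heads. In particular, while at most $N/2$ edges are known, the answer to a new query lies in a given set $X$ with probability at most $2|X|/N$. We combine this with a standard tail bound.

\begin{lemma}\label{lem:tail}
Let $X_1,\dots,X_n\in[0,1]$ be an adapted sequence, and let $p_1,\dots,p_n$ be predictable upper bounds on the conditional means. For $0<\lambda\le1$ and $t>0$,
\[
\Pr\Big(\sum_iX_i>(1+\lambda)\sum_ip_i+t/\lambda\Big)\le e^{-t}.
\]
\end{lemma}
\begin{proof}
For $x\in[0,1]$ we have $e^{\lambda x}\le1+(\lambda+\lambda^2)x$. Hence $\exp\big(\sum_{i\le k}(\lambda X_i-(\lambda+\lambda^2)p_i)\big)$ is a supermartingale in $k$. Apply Markov's inequality.
\end{proof}

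\begin{definition}[Target algorithms]\label{def:target}
A \emph{target algorithm} receives independent uniform \emph{targets} $y_1,\dots,y_T\in[C]$ and independent coins. It has no advice and makes at most $T$ queries to $F$ and $F^{-1}$. A \emph{run} is an execution with fresh targets and coins.
\begin{enumerate}
\item A run \emph{hits} an edge of $F$ if it queries the edge and the row of the edge is a target.
\item A run \emph{matches in} a set $P$ of edges if it hits two distinct edges of $P$ in the same column.
\end{enumerate}
For fixed $F$, we write $p(e)$ and $w(e)$ for the probabilities that a run queries $e$ and hits $e$, respectively.
\end{definition}

Put $\delta:=T/C$. Then $\sum_ep(e)\le T$, and $w(e)\le\delta$ for every edge $e$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Consider an attacker with success probability $\eps$. By averaging, we may take it to be deterministic. After replacing $T$ by $T+4$, we may assume that the online stage evaluates both of its messages. We may also assume that it never asks for an edge it has already seen, and that it stops within $T$ queries whatever answers it gets. Set
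\[
u:=S+L\qquad\text{and}\qquad s:=2L(u+T).
\]
Since $s=O(L^2(S+T))$, it suffices to show that $\eps=O(L^8s\delta+T^2/R)$. This is immediate unless $\eps\ge40u\delta$, the number $N$ exceeds a large absolute constant, and
\begin{equation}\label{eq:range}
\max\{L,T\}\le s,\qquad L^2sT\le C,\qquad T^2\le R.
\end{equation}
We assume all of these conditions for the rest of the section.

For a fixed string $\sigma$, define a target algorithm $\cA_\sigma$ as follows. Its coins are a uniform salt $a$ and uniform $o_1,\dots,o_T\in\{0,1\}^r$. It executes the online stage on $(\sigma,a)$. It answers the $i$-th forward query in row $a$ with $(o_i,y_i)$, and we call the resulting edge \emph{simulated}. It passes all other queries to $F$. The run \emph{wins} if the edges shown to the online stage form a partial permutation that contains the evaluations of two distinct colliding messages of at most two blocks, with salt $a$. Let $\gamma_\sigma(F)$ be the probability that a run wins, given $F$.

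Lemmas~\ref{lem:lower} and~\ref{lem:upper} below show that, for some $\sigma$ and an absolute constant $K$,
\begin{equation}\label{eq:chain}
\left(\frac{\eps}{32}\right)^u\le\E\big[\gamma_\sigma(F)^u\big]\le K^u\left(L^8s\delta+\frac{T^2}{R}\right)^u .
\end{equation}
Taking $u$-th roots completes the proof.
\end{proof}

\subsection{The two moment bounds}

\begin{lemma}\label{lem:lower}
The first inequality in~\eqref{eq:chain} holds for some $\sigma\in\{0,1\}^S$.
\end{lemma}
\begin{proof}
With probability at least $\eps/2$ over $F$, the attacker succeeds on at least $\eps C/2$ salts. So there is a fixed $\sigma$ such that, with probability at least $2^{-S}\eps/2\ge2^{-u}$, the online stage with advice $\sigma$ succeeds on a set $W$ of at least $\eps C/2$ salts.

Fix such an $F$. Join two distinct salts of $W$ if the execution on one of them queries an edge in the row of the other. This graph has average degree at most $2T$, so at least $\eps C/4$ vertices have degree at most $4T$. Choosing among these one at a time, we find at least $(\eps C/4-5uT)^u\ge(\eps C/8)^u$ sequences of $u$ distinct, pairwise nonadjacent salts.

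Now execute the online stage with advice $\sigma$ on $u$ independent salts and a random $F$. The joint transcript records the salts, queries, and answers. Call it \emph{clean} if all executions succeed, the salts are distinct, and no execution queries an edge in the row of another's salt. We have shown that it is clean with probability at least $(\eps/16)^u$.

Fix a clean transcript with $k\le uT$ distinct edges. Suppose that $k'$ of them come from forward queries of an execution in the row of its own salt. Each of these $k'$ edges occurs only once in the transcript. Writing $(N)_k$ for the falling factorial, the transcript has probability $C^{-u}/(N)_k$. The probability that $u$ runs of $\cA_\sigma$ produce the same transcript is $C^{-u}N^{-k'}/(N)_{k-k'}$. The ratio of the second probability to the first is at least
\[
(1-uT/N)^{uT}\ge(1-uT^2/N)^u\ge2^{-u},
\]
by~\eqref{eq:range}. Summing over clean transcripts, all $u$ runs win with probability at least $(\eps/32)^u$. That probability is $\E[\gamma_\sigma(F)^u]$.
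\end{proof}

The upper bound uses the following lemma, which we prove in Section~\ref{sec:pairs}.

\begin{lemma}\label{lem:pairs}
Let $\cA$ be a target algorithm. Let $\cB$ be a deterministic algorithm that makes at most $sT$ queries, and let $P=P(F)$ be the set of edges that $\cB$ queries. With probability at least $1-2^{-s}$ over $F$, a run of $\cA$ matches in $P$ with probability at most $\eps_0:=K_0L^8s\delta$, where $K_0$ is an absolute constant.
\end{lemma}

\begin{lemma}\label{lem:upper}
The second inequality in~\eqref{eq:chain} holds for every $\sigma$.
\end{lemma}
\begin{proof}
Perform $u$ runs of $\cA_\sigma$ in sequence. Let $P_i$ be the set of edges of $F$ queried before run $i$, so that $|P_i|\le uT\le C$. Call run $i$ \emph{lucky} if it wins but does not match in $P_i$.

We first bound the probability that run $i$ is lucky, given the earlier runs but not the rest of $F$. Call a query \emph{new} if it is passed to $F$ and its edge has not been queried by this run or an earlier one. Consider the following events.
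\begin{enumerate}
\item[(i)] There is a repetition among $a,y_1,\dots,y_T$ or among $o_1,\dots,o_T$. This has probability $O(T^2/C+T^2/R)$.
\item[(ii)] Some edge of $P_i$ lies in row $a$. This has probability at most $u\delta$.
\item[(iii)] Some edge of $P_i$ lies in a target row and in one of the columns $o_j$. This has probability at most $|P_i|\,\delta\,T/R\le T^2/R$.
\item[(iv)] A new inverse query returns an edge in row $a$ or in a target row. This has probability $O(T^2/C)$.
\item[(v)] A new forward query returns an edge whose column is some $o_j$, or is the column of an edge queried earlier in this run, or is the column of an edge of $P_i$ in a target row. The expected number of edges of the last kind is at most $|P_i|\delta\le T$, so this has probability $O(T^2/R)$.
\end{enumerate}
Suppose that the run wins and none of these events occurs. By (ii) and (iv), the first edge of each colliding message is simulated. By (i), a second edge is then an edge of $F$ in a target row. The two messages cannot both have one block, by (i). They cannot have different lengths, by (iii), (iv), and (v). So both have two blocks. Their second edges are distinct, because by (i) a second edge determines the first edge and hence the message. These two edges share a column. If either were new, the later of the new ones would cause (iv) or (v). Thus both lie in $P_i$, and the run is not lucky.

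It follows that all $u$ runs are lucky with probability at most $\eps_1^u$, where $\eps_1=O(s\delta+T^2/R)$.

Next, call an index $i$ \emph{bad} if, given $F$ and $P_i$, a run matches in $P_i$ with probability more than $\eps_0$. Once the targets and coins of the earlier runs are fixed, these runs form a deterministic algorithm $\cB$. So each index is bad with probability at most $2^{-s}$, by Lemma~\ref{lem:pairs}.

Fix $F$ with $\gamma_\sigma(F)\ge2\eps_0$. Given the earlier runs, either $i$ is bad or run $i$ is lucky with probability at least $\gamma_\sigma(F)/2$. Hence, with probability at least $(\gamma_\sigma(F)/2)^u$, some index is bad or all runs are lucky. Averaging over $F$ gives
\[
\E\big[\gamma_\sigma(F)^u\big]\le(2\eps_0)^u+2^u\big(\eps_1^u+u2^{-s}\big).
\]
Since $u2^{-s}\le N^{-u}$, the lemma follows.
\end{proof}

\subsection{Matches in a table}\label{sec:pairs}

Fix $\cA$, $\cB$, and $P$ as in Lemma~\ref{lem:pairs}, and put
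\[
g:=L^4+\lceil L^4sT/R\rceil .
\]
Up to logarithmic factors, $g$ is the number of edges that $sT$ forward queries would place in one column. The next lemma is the main step of the paper. It says that a run can make little use of columns that are more crowded than this.

\begin{lemma}\label{lem:key}
Fix $0<\rho\le1$. With probability at least $1-2^{-3s}$ over $F$, no set $E\subseteq P$ has all of the following properties:
\begin{enumerate}
\item $w(e)\ge\rho\delta$ for every $e\in E$;
\item the number of edges of $E$ in each column is a multiple of $g$;
\item $|E|\ge L^7s/\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:pairs}]
Suppose that the conclusion of Lemma~\ref{lem:key} holds for every power of two $\rho\in[1/T,1]$. There are at most $L$ such values. For each one, take the class of edges $e\in P$ with $\rho\delta\le w(e)<2\rho\delta$. Delete fewer than $g$ edges of the class from each column, so that a multiple of $g$ remains. Then fewer than $L^7s/\rho$ edges of the class remain in total.

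Let $E_0$ be the set of all deleted edges. It has at most $Lg$ edges in each column. An edge of $P$ that is in no class has $w(e)<2\delta/T$, so
\begin{equation}\label{eq:outside}
\sum_{e\in P\setminus E_0}w(e)\le2L^8s\delta+2s\delta .
\end{equation}

We also need to control edges that share both a row and a column. Call an edge of $P$ a \emph{repeat} if, when $\cB$ first queries it, some earlier edge has the same row and column, its row contains at most $T$ earlier edges, and its column contains at most $C/T$ earlier edges. A forward query specifies the row, so it produces a repeat with probability at most $2T/R\le2/T$. An inverse query specifies the column, so it also produces a repeat with probability at most $2/T$. By Lemma~\ref{lem:tail} with $\lambda=1$, there are at most $6s$ repeats, except with probability $e^{-2s}$.

The excluded permutations have total probability at most $L2^{-3s}+e^{-2s}\le2^{-s}$. Fix any other $F$. If a run matches in $P$, then the two edges fall under one of four cases.
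\begin{enumerate}
\item One of them is outside $E_0$. The probability of this is bounded by~\eqref{eq:outside}.
\item Both are in $E_0$, in different rows. There are at most $sT\cdot Lg$ such pairs with a common column, and two given rows are both targets with probability at most $\delta^2$. This contributes at most $sTLg\delta^2$.
\item Both are in $E_0$, and their column contains more than $C/T$ edges of $P$. There are at most $sT\delta$ such columns, and they contain at most $sT\delta\cdot Lg$ edges of $E_0$. This again contributes at most $sTLg\delta^2$.
\item They share a row, and their column contains at most $C/T$ edges of $P$. Then the row contains a repeat or more than $T$ edges of $P$. There are at most $7s$ such rows, so this contributes at most $7s\delta$.
\end{enumerate}
Finally, by~\eqref{eq:range},
\[
Tg\delta\le(L^4+1)\frac{T^2}{C}+L^4\cdot\frac{sT}{C}\cdot\frac{T^2}{R}=O(L^4).
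\]
So the second and third cases contribute $O(L^5s\delta)$, and the total is $O(L^8s\delta)$.
\end{proof}

\subsection{The sieve}

We now prove Lemma~\ref{lem:key}. Since $|P|\le sT$, there is nothing to prove unless
\begin{equation}\label{eq:rho}
\rho T\ge L^7,
\end{equation}
which we assume. In particular $R/T\ge T\ge L^7$. Define
\[
J:=\big\lfloor\log_2(\rho T/L^4)\big\rfloor,\qquad v:=\lceil16L/\rho\rceil,\qquad n_j:=\lceil2^{j-J}Ls\rceil\quad(0\le j<J).
\]
Then $1\le J\le L/2$, $v\le T$, and $n_j\le2^{j-J+1}Ls\le Ls$.

Order the states by outer part and then by inner part, so that the heads of each column form an interval. Call a set $U$ of states \emph{admissible} if it is a union of at most $s/L+2$ intervals and $N/(4T)\le|U|\le N/T$. There are at most $N^{2(s/L+2)}\le2^{6s}$ admissible sets.

Given a set $H$ of edges of $F$, the \emph{trace} of a run is the set of edges of $H$ that it queries. For fixed $F$ and $H$, let $Q$ be the law of the trace. Let $Q_y$ be its law when one of the $T$ targets, in a uniformly random position, is set to $y$. Note that $Q=C^{-1}\sum_yQ_y$.

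For a given $\pi\subseteq H$, the numbers $Q(\pi)$ and $Q_y(\pi)$ depend only on $\pi$ and the edges outside $H$. Indeed, for any targets and coins we can try to execute $\cA$ using only these edges. The trace is $\pi$ exactly when this execution finishes and uses every edge of $\pi$.

\begin{definition}[The sieve]\label{def:sieve}
Fix an admissible set $U$. First reveal all edges whose heads are outside $U$, and let $H_0$ be the set of edges that remain hidden. Then perform the following stage for $j=0,\dots,J-1$.
\begin{enumerate}
\item \emph{(Removing popular edges.)} Perform $n_j$ runs of $\cA$ and reveal the edges they query. Let $H_j'\subseteq H_j$ be the set that remains hidden.
\item \emph{(Testing rows.)} Perform $v$ more runs and reveal the edges they query. Let $H_j''\subseteq H_j'$ be the set that remains hidden. With $H=H_j'$, let $\pi_1,\dots,\pi_v$ be the traces of these runs, and \emph{flag} each row $y$ for which
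\[
\Lambda_y:=\prod_{t=1}^v\frac{Q_y(\pi_t)}{Q(\pi_t)}\le\frac14 .
\]
\item \emph{(Halving.)} Retain $\lfloor|H_j''|/2\rfloor$ of the hidden tails. Give priority to tails in the rows flagged at this stage, and break ties by a fixed order. Reveal the edges at all other hidden tails. Let $H_{j+1}$ be the set that remains hidden.
\end{enumerate}
\end{definition}

By the preceding observation, every decision of the sieve depends only on its own randomness and on revealed edges. So for a fixed $U$ and a uniform $F$, the hidden part is always a uniform bijection, given the history.

The runs of one stage make at most $(Ls+T)T\le C-1$ queries. Hence $|H_{j+1}|\ge(|H_j|-C)/2$, and so $|H_j|\ge2^{-j}|U|-C$. Also $2^{-J}|U|\ge L^4N/(4T^2)\ge L^4C/4$. Therefore, for all $j\le J$,
\begin{equation}\label{eq:size}
|H_j|\ge2^{-j}\frac{N}{8T}\qquad\text{and}\qquad|H_j|\ge L^2C .
\end{equation}

The proof rests on two claims. The first says that each stage roughly halves the number of hidden edges that an algorithm queries. Write $q_j$ for the number of distinct edges of $H_0$ queried in Step~1 of stage $j$.

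\begin{claim}\label{clm:thin}
Fix an admissible $U$. With probability at least $1-2^{-10s}$ over $F$ and the runs of the sieve, all of the following hold.
\begin{enumerate}
\item[(a)] Every set $Y$ of at most $C/2$ rows contains at most $6|Y|R/T+10s$ edges of $H_0$.
\item[(b)] $|H_j\setminus H_j'|=O(2^{-j}q_j+Ls)$ for every $j<J$.
\item[(c)] $|P\cap H_J|=O(2^{-J}|P\cap H_0|+Ls)$.
\end{enumerate}
\end{claim}

The second says that the test flags few rows, and that these include the rows we need.

\begin{claim}\label{clm:test}
Fix any $F$, any admissible $U$, and the history through Step~1 of stage $j$. Put $\tau_j:=\sum_{e\in H_j'}p(e)$.
\begin{enumerate}
\item[(a)] The expected number of rows flagged at stage $j$ is at most $4vLC(1+\tau_j)/T$.
\item[(b)] If $e\in H_j'$ has $w(e)\ge\rho\delta$ and $p(e)\le\rho/4$, then its row is flagged at stage $j$ with probability at least $1-2N^{-2}$.
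\end{enumerate}
\end{claim}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Call $F$ \emph{typical} if, for every admissible $U$, the conclusions of Claim~\ref{clm:thin} fail with probability at most $1/N$ given $F$. By Markov's inequality and a union bound, $F$ is typical except with probability $2^{6s}\cdot N\cdot2^{-10s}\le2^{-3s}$. Fix a typical $F$, and suppose that a set $E$ as in the lemma exists. From now on, probabilities refer only to the runs of the sieve.

\emph{Choosing $U$.} Give each edge $e$ of $F$ the load $p(e)+\mathbf 1\{e\in P\}/s$. Let $\mu(X)$ be the total load of the edges with heads in $X$. The total load of all edges is at most $2T$.

In each column, sort the edges of $E$ by head and cut them into consecutive groups of $g$. The heads of each group span an interval of length at most $C$, and these $|E|/g$ intervals are disjoint. Select the $k:=\lceil L^3s/g\rceil$ intervals of least load. Since $g\le L^4+s+1$, we have $L^3s\le kg\le3L^3s\le|E|$. The selected intervals have total load at most
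\[
\frac{2Tkg}{|E|}\le\frac{6\rho T}{L^4}\le12\cdot2^J .
\]
Among $2T$ disjoint intervals of length $\lfloor N/(2T)\rfloor$, one has load at most $1$. Let $U$ be the union of this interval and the $k$ selected ones. The definition of $g$ gives $k\le s/L+1$ and $k\le R/(LT)+1\le R/(2T)$. So $U$ is admissible, and
\begin{equation}\label{eq:load}
\mu(U)\le13\cdot2^J .
\end{equation}
Run the sieve with this $U$. By~\eqref{eq:load}, at most $52\cdot2^J/\rho\le s$ edges of $H_0$ have $p(e)>\rho/4$. Hence the set $E^*:=\{e\in E\cap H_0:p(e)\le\rho/4\}$ satisfies
\begin{equation}\label{eq:many}
|E^*|\ge L^3s/2 .
\end{equation}

\emph{Steps 1 and 2 reveal few edges.} By~\eqref{eq:load}, we have $\E q_j\le13\cdot2^Jn_j=O(2^jLs)$. Since $F$ is typical and $|H_j|\le N$, Claim~\ref{clm:thin}(b) gives $\E|H_j\setminus H_j'|=O(Ls)$. Step~1 misses an edge $e\in H_j$ with probability $(1-p(e))^{n_j}$, and $np(1-p)^n\le1-(1-p)^n$ for all $p\in[0,1]$ and $n\ge1$. Therefore
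\begin{equation}\label{eq:tau}
\E\tau_j\le\frac{\E|H_j\setminus H_j'|}{n_j}=O(2^{J-j}).
\end{equation}
Step~2 reveals at most $v\,\E\tau_j=O(s)$ hidden edges in expectation. By Markov's inequality, with probability at least $1/2$, Steps~1 and~2 reveal $O(L^2s)$ hidden edges over all stages.

\emph{Step 3 reveals no edge of $E^*$.} By Claim~\ref{clm:test}(a) and~\eqref{eq:tau}, the expected number of rows flagged at stage $j$ is
\[
O\left(\frac{L^2C\,2^{J-j}}{\rho T}\right)=O\left(\frac{2^{-j}C}{L^2}\right).
\]
So with probability $1-O(1/L)$, every stage $j$ flags at most $2^{-j}C/200$ rows. If the conclusion of Claim~\ref{clm:thin}(a) also holds, then the number of hidden tails in these rows is at most
\[
\frac{3}{100}\cdot\frac{2^{-j}N}{T}+10s\le|H_{j+1}|,
\]
because by~\eqref{eq:size} each summand is at most $|H_{j+1}|/2$. Thus Step~3 retains all hidden tails in flagged rows. By Claim~\ref{clm:test}(b), with probability $1-O(L/N)$, every stage $j$ flags the rows of all edges in $E^*\cap H_j'$.

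\emph{The contradiction.} As $N$ is large, with positive probability all of these events hold, together with the conclusions of Claim~\ref{clm:thin}. Then each edge of $E^*$ is either revealed in a Step~1 or a Step~2, or lies in $P\cap H_J$. By~\eqref{eq:load} we have $|P\cap H_0|\le13\cdot2^Js$, so Claim~\ref{clm:thin}(c) gives $|P\cap H_J|=O(Ls)$. Hence $|E^*|=O(L^2s)$, which contradicts~\eqref{eq:many}.
\end{proof}

We finish with the two claims.

\begin{proof}[Proof of Claim~\ref{clm:thin}]
For (a), fix $Y$ and query the $|Y|R\le N/2$ tails in its rows. Each answer lies in $U$ with conditional probability at most $2/T$. Apply Lemma~\ref{lem:tail} with $\lambda=1$ and $t=2|Y|R/T+10s$, and sum over $Y$. Since $R/T\ge L^7$, the failure probability is at most
\[
e^{-10s}\sum_{i\ge0}\big(Ce^{-2R/T}\big)^i\le2e^{-10s}.
\]

We prove (b) and (c) together. For $j<J$, let $\cD$ be the algorithm that performs the $n_j$ runs in Step~1 of stage $j$. For $j=J$, let $\cD:=\cB$. In both cases $\cD$ makes at most $LsT\le C$ queries, and its randomness is independent of $F$ and of the stages before $j$. We must bound the number of edges of $H_j$ that $\cD$ queries. Call such an edge, or any other edge queried by $\cD$, \emph{forward} or \emph{inverse} according to the direction in which $\cD$ first queries it.

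Consider $\cD$ alone on a uniform $F$. Each new forward query has its answer in $U$ with conditional probability at most $2/T$. By Lemma~\ref{lem:tail}, the set $H_0$ contains $O(Ls)$ forward edges, except with probability $e^{-10s}$.

Let $I_i$ be the number of inverse edges in $H_i$. Fix $i<j$. Condition on the history of the sieve at the moment in stage $i$ when the retained tails have been chosen, but the other edges of $H_i''$ have not yet been revealed. At this moment $H_i''$ is a uniform bijection between known sets. Execute $\cD$, sampling this bijection lazily. Whenever $\cD$ first meets an edge of $H_i''$ by an inverse query, the tail is uniform among at least $|H_i''|-C$ possibilities. By~\eqref{eq:size}, it is a retained tail with probability at most
\[
\frac{|H_i''|/2}{|H_i''|-C}\le\frac12\left(1+\frac2{L^2}\right).
\]
There are at most $I_i$ such queries. Lemma~\ref{lem:tail} with $\lambda=1/L$ shows that, except with probability $e^{-10s}$,
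\[
I_{i+1}\le\frac12\left(1+\frac2L\right)I_i+10Ls .
\]
Iterating at most $L/2$ times gives $I_j=O(2^{-j}I_0+Ls)$. We have $I_0\le q_j$ when $j<J$, and $I_0\le|P\cap H_0|$ when $j=J$. Adding the forward edges proves (b) and (c). The total failure probability is at most $(L^2+2)e^{-10s}\le2^{-10s}$.
\end{proof}

\begin{proof}[Proof of Claim~\ref{clm:test}]
Let $\Pi$ be the trace of a run on $H_j'$. Consider the squared Hellinger distance
\[
h_y:=\frac12\sum_\pi\Big(\sqrt{Q_y(\pi)}-\sqrt{Q(\pi)}\Big)^2=1-\sum_\pi\sqrt{Q_y(\pi)Q(\pi)} .
\]
The traces $\pi_1,\dots,\pi_v$ are independent samples from $Q$, and $Q_y\le CQ$. Therefore
\begin{equation}\label{eq:lr}
\E\Lambda_y=1\qquad\text{and}\qquad\E\sqrt{\Lambda_y}=(1-h_y)^v .
\end{equation}

For (a), Markov's inequality and~\eqref{eq:lr} give
\[
\Pr(\Lambda_y\le1/4)\le4\,\E\big(1-\sqrt{\Lambda_y}\big)^2=8\big(1-(1-h_y)^v\big)\le8vh_y .
\]
By Jensen's inequality, $\mathrm{KL}(Q_y\,\|\,Q)\ge-2\ln(1-h_y)\ge2h_y$. Using the convexity of divergence and then the independence of the targets, we get
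\[
\frac2C\sum_yh_y\le\frac1C\sum_y\mathrm{KL}(Q_y\,\|\,Q)\le\frac1T\sum_{i=1}^T\mathsf I(y_i;\Pi)\le\frac{\mathsf I(y_1,\dots,y_T;\Pi)}{T}\le\frac{\mathsf H(\Pi)}{T},
\]
where $\mathsf I$ is mutual information and $\mathsf H$ is entropy. Since $F$ is fixed, listing the tails of $\Pi$ followed by a stop symbol is a prefix code over $N+1$ symbols. Its expected length is $1+\tau_j$, so $\mathsf H(\Pi)\le(1+\tau_j)\ln(N+1)\le(1+\tau_j)L$. Summing the bound $8vh_y$ over $y$ proves (a).

For (b), let $y$ be the row of $e$. A union bound over the positions of the targets gives
\[
w(e)\le\sum_{i=1}^T\frac1C\,\Pr(e\in\Pi\mid y_i=y)=\delta\,Q_y(e\in\Pi).
\]
So $Q_y(e\in\Pi)\ge\rho$, while $Q(e\in\Pi)=p(e)\le\rho/4$. The triangle inequality in $\ell_2$, applied to the traces that contain $e$, gives $h_y\ge\frac12(\sqrt\rho-\sqrt\rho/2)^2=\rho/8$. By Markov's inequality and~\eqref{eq:lr},
\[
\Pr(\Lambda_y>1/4)\le2(1-\rho/8)^v\le2e^{-2L}\le2N^{-2}.\qedhere
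\]
\end{proof}

\section{Proof of the three-block barrier}\label{sec:barrier}

\begin{proof}[Proof of Theorem~\ref{thm:barrier}]
Take a data structure with redundancy $S$ and $t=\sqrt n=D^2$ probes. Set $R=C=D^5$, and identify $[D]$ with a subset of $\{0,1\}^r$. Define an input from $F$ as follows: $A_y[j]$ is the inner part of $F(j,y)$, and $Z[l]$ is the inner part of $F^{-1}(0,l)$. Each probe costs one query. The attacker's advice is the redundancy for this input.

On salt $a$, the attacker queries $F(m,a)$ for $D^2$ fixed blocks $m$. It takes the first two answers whose inner parts lie in $[D^3]$. For each such answer $(o,y)=F(m,a)$, it asks the data structure for a pair $(j,l)$ with $A_y[j]=Z[l]$. It gives up if any of these steps fails. Otherwise it queries $F(j,y)=(o',z)$ and $F^{-1}(0,l)=(o'',z)$. The message
\[
(m,\ o\oplus j,\ o'\oplus o'')
\]
leads to the state $(0,l)$, so its hash value is $0$. The two messages obtained in this way have different first blocks, and hence form a collision. The attacker makes $T\le3D^2+4$ queries.

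We now bound its success probability as $D\to\infty$. With probability $1-o(1)$ we have $a\notin[D^3]$. Success is then determined by the answers to $q:=2n+D^2$ distinct queries that do not depend on $F$. Independent uniform answers would form $q$ edges with distinct tails and distinct heads with probability $1-O(q^2/N)=1-o(1)$, and each such outcome is at least as likely under $F$. So, at a cost of $o(1)$ in total variation, we may treat the answers as independent and uniform.

Each of the $D^2$ first blocks reaches $[D^3]$ with probability $D^{-2}$. Hence at least two do so with probability $1-2/e+o(1)$, and the first two inner parts are distinct with probability $1-o(1)$. With probability $1-o(1)$, the list $Z$ has $(1-o(1))D^4$ distinct words. Given this, each of the two lists $A_y$ meets $Z$ independently with probability $1-1/e+o(1)$. Thus $\Adv_3(S,3D^2+4)=\Omega(1)$.

The hypothesis now gives $(\log D)^{O(1)}(SD^2+D^4)/D^5=\Omega(1)$. Therefore $S\ge D^3/(\log D)^{O(1)}$, as required.
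\end{proof}

\begin{thebibliography}{ACDW20}
\small

\bibitem[ACDW20]{ACDW20} Akshima, D.~Cash, A.~Drucker, and H.~Wee. Time-space tradeoffs and short collisions in Merkle--Damg\aa rd hash functions. \emph{CRYPTO}, 2020.

\bibitem[ADGL23]{ADGL23} Akshima, X.~Duan, S.~Guo, and Q.~Liu. On time-space lower bounds for finding short collisions in sponge hash functions. \emph{TCC}, 2023. IACR ePrint 2023/1444.

\bibitem[AGL22]{AGL22} Akshima, S.~Guo, and Q.~Liu. Time-space lower bounds for finding collisions in Merkle--Damg\aa rd hash functions. \emph{CRYPTO}, 2022.

\bibitem[BDPV07]{BDPV07} G.~Bertoni, J.~Daemen, M.~Peeters, and G.~Van Assche. Sponge functions. \emph{ECRYPT Hash Workshop}, 2007.

\bibitem[BJKS04]{BJKS04} Z.~Bar-Yossef, T.~S. Jayram, R.~Kumar, and D.~Sivakumar. An information statistics approach to data stream and communication complexity. \emph{J. Comput. Syst. Sci.} 68, 2004.

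\bibitem[BMS15]{BMS15} J.~Balogh, R.~Morris, and W.~Samotij. Independent sets in hypergraphs. \emph{J. Amer. Math. Soc.} 28, 2015.

\bibitem[BS00]{BS00} A.~Biryukov and A.~Shamir. Cryptanalytic time/memory/data tradeoffs for stream ciphers. \emph{ASIACRYPT}, 2000.

\bibitem[CDG18]{CDG18} S.~Coretti, Y.~Dodis, and S.~Guo. Non-uniform bounds in the random-permutation, ideal-cipher, and generic-group models. \emph{CRYPTO}, 2018.

\bibitem[CDGS18]{CDGS18} S.~Coretti, Y.~Dodis, S.~Guo, and J.~Steinberger. Random oracles and non-uniformity. \emph{EUROCRYPT}, 2018.

\bibitem[CGLQ20]{CGLQ20} K.-M. Chung, S.~Guo, Q.~Liu, and L.~Qian. Tight quantum time-space tradeoffs for function inversion. \emph{FOCS}, 2020.

\bibitem[CK19]{CK19} H.~Corrigan-Gibbs and D.~Kogan. The function-inversion problem: barriers and opportunities. \emph{TCC}, 2019.

\bibitem[CKL18]{CKL18} D.~Chakraborty, L.~Kamma, and K.~G. Larsen. Tight cell probe bounds for succinct Boolean matrix-vector multiplication. \emph{STOC}, 2018.

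\bibitem[DKKS21]{DKKS21} P.~Dvo\v{r}\'ak, M.~Kouck\'y, K.~Kr\'al, and V.~Sl\'ivov\'a. Data structures lower bounds and popular conjectures. arXiv:2102.09294, 2021.

\bibitem[DTT10]{DTT10} A.~De, L.~Trevisan, and M.~Tulsiani. Time space tradeoffs for attacks against one-way functions and PRGs. \emph{CRYPTO}, 2010.

\bibitem[FGK22]{FGK22} C.~Freitag, A.~Ghoshal, and I.~Komargodski. Time-space tradeoffs for sponge hashing: attacks and limitations for short collisions. \emph{CRYPTO}, 2022. IACR ePrint 2022/1009.

\bibitem[GK22]{GK22} A.~Ghoshal and I.~Komargodski. On time-space tradeoffs for bounded-length collisions in Merkle--Damg\aa rd hashing. \emph{CRYPTO}, 2022.

\bibitem[GM07]{GM07} A.~G\'al and P.~B. Miltersen. The cell probe complexity of succinct data structures. \emph{Theor. Comput. Sci.} 379, 2007.

\bibitem[IK10]{IK10} R.~Impagliazzo and V.~Kabanets. Constructive proofs of concentration bounds. \emph{APPROX--RANDOM}, 2010.

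\bibitem[KW82]{KW82} D.~J. Kleitman and K.~J. Winston. On the number of graphs without 4-cycles. \emph{Discrete Math.} 41, 1982.

\bibitem[ST15]{ST15} D.~Saxton and A.~Thomason. Hypergraph containers. \emph{Invent. Math.} 201, 2015.

\bibitem[Unr07]{Unr07} D.~Unruh. Random oracles and auxiliary input. \emph{CRYPTO}, 2007.

\end{thebibliography}

\end{document}
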